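\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Ubar}{\overline{U}}

\title{Moduli Theory of Arbitrary Wonderful Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

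\begin{abstract}
Blankers, Clader, Halacheva, Liu, and Ross identified the minimal wonderful compactification of the $r$-braid arrangement with a moduli space of genus-zero curves. We prove that every wonderful compactification, for any subspace arrangement and any building set, is a fine moduli space of stable pointed trees of projective spaces. Their theorem is recovered from trees of lines, and it extends to type $D$ and the other groups $G(r,r,n)$ once certain markings may collide. In dimension at least three, we also determine exactly which wonderful compactifications carry a family of stable genus-zero curves that has smooth total space and degenerates precisely along the boundary. Among irreducible complex reflection arrangements of rank at least four, only the braid and $r$-braid arrangements have this property.
\end{abstract}

\maketitle

\section{Introduction}

A wonderful compactification of the complement of an arrangement in $\P^{n-1}$ is constructed by blowing up a collection of linear subspaces, called a building set. Nothing in this construction suggests that the points of the resulting variety should parametrize geometric objects, but sometimes they do. The classical example is the braid arrangement, whose minimal building set yields $\Mbar_{0,n+2}$ \cite{DCP,Kapranov}.

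Blankers, Clader, Halacheva, Liu, and Ross \cite[Theorem 1.1]{BCHLR} extended this example to the complex $r$-braid arrangement $\cA^r_n$. It consists of the hyperplanes $x_i=0$ and $x_i=\zeta^kx_j$, where $\zeta$ is a primitive $r$th root of unity. They showed that its minimal wonderful compactification is the moduli space $\Mbar^r_n$ of heavy $(r,n)$-curves, which are stable rational curves with an action of $\mu_r$, two fixed markings, and $n$ free orbits of markings.

We have two goals: to remove all hypotheses on the arrangement and the building set, and to find out how far one can go with curves alone. For the first, we use the trees of $d$-dimensional projective spaces of Chen, Gibney, and Krashen \cite{CGK}, which are rational curves when $d=1$. Given a suitable finite set $S$ of linear maps $\kk^n\to\kk^d$, an $S$-tree is a tree with markings indexed by $S$ whose relative positions, at every scale, are the values of these maps at a common vector (Definition~\ref{def:Stree}). For example, $S=\{0,x_1,\dots,x_n\}$ gives all stable $(n+2)$-pointed rational curves, and $S=\{0\}\cup\{\zeta^kx_i\}$ gives the heavy $(r,n)$-curves. Throughout, $\kk$ is an algebraically closed field of any characteristic.

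\begin{theorem}\label{thm:main}
Let $Y$ be the wonderful compactification of any arrangement of linear subspaces in $\P^{n-1}$, with respect to any building set. Then $Y$ is the fine moduli space of stable $S$-trees for some finite set $S$ of linear maps $\kk^n\to\kk^d$. The universal family has smooth total space, and its singular fibers are exactly those over the boundary of $Y$. One can always take $d=n$, and one can take $d=2$ for the maximal building set of an essential hyperplane arrangement.
\end{theorem}

For a large class of arrangements, the moduli problem can be stated in terms of automorphisms alone, as in \cite{BCHLR}. Let $G\subseteq\mathrm{GL}(U)$ be a finite group whose order is invertible in $\kk$, and let $1\le m\le n$. Denote by $\cD_m(G,n)$ the building set given by the proper subspaces of $U^n$ of the form
\begin{equation}\label{eq:dowling}
\{(u_1,\dots,u_n)\mid g_iu_i=g_ju_j\in A\text{ for all }i,j\in J\},
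\end{equation}
where $J\subseteq[n]$ has at least $m$ elements, $g_i\in G$, and $A$ is either zero or the fixed space of a subgroup of $G$. A $(G,n)$-tree is a tree with an action of $G$, one fixed marking, and $n$ orbits of markings. The notion of $m$-stability permits a collision of markings only when it involves fewer than $m$ of these $n$ orbits (Definition~\ref{def:Gtree}).

\begin{theorem}\label{thm:group}
The wonderful compactification with respect to $\cD_m(G,n)$ is the fine moduli space of $m$-stable $(G,n)$-trees. Over $\C$, this includes the following cases.
\begin{enumerate}
\item For $G=\mu_r$, $U=\C$, and $m=1$, it is \cite[Theorem 1.1]{BCHLR}.
\item For $n\geq3$, the minimal wonderful compactification of the reflection arrangement of $G(r,r,n)$ is the moduli space of $m$-stable rational curves with an action of $\mu_r$, where $m=2$ if $r\ge3$, and $m=3$ if $r=2$ (type $D_n$).
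\item For every essential complex reflection group $W$, the maximal wonderful compactification is the moduli space of $1$-stable $(W,1)$-trees.
\end{enumerate}
\end{theorem}

One would prefer to have Theorem~\ref{thm:main} with $d=1$ in all cases, perhaps for a moduli problem of an entirely different kind. Our last theorem shows that this is impossible. Define a {\bf wonderful family} over $Y$ to be a family of stable pointed genus-zero curves whose total space is smooth and whose singular fibers are exactly those over the boundary. We assume no symmetry, no linearity, and no bound on the number of markings.

\begin{theorem}\label{thm:curves}
Let $n\ge4$, and let $Y$ be a wonderful compactification of a nonempty arrangement in $\P^{n-1}$.
\begin{enumerate}
\item There is a wonderful family over $Y$ if and only if the building set is realized, in the sense of Definition~\ref{def:realize}, by a set $S$ of linear forms. Moreover, every wonderful family is the universal $S$-tree for such an $S$, possibly with the marking at infinity forgotten.
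\item For the arrangement of an irreducible complex reflection group of rank $n$, there is a wonderful family if and only if the arrangement is the braid arrangement or an $r$-braid arrangement, and the building set is minimal.
\end{enumerate}
\end{theorem}

The bound $n\ge4$ is sharp for both statements, as the Hesse arrangement shows (Example~\ref{ex:hesse}). We do not classify wonderful families when $n=3$.

\begin{remark}
Modular interpretations were previously known for several other special wonderful compactifications. These include the spaces of curves with cyclic action and light orbits \cite{CDLR}, the models of complete multipartite graphs \cite{KL}, the maximal model of the braid arrangement \cite{DRZ}, and the model of the arrangement of all $\mathbb F_q$-rational hyperplanes \cite{Puttick}. In the last of these, the markings are also indexed by linear forms. When $U^G=0$, the set $\cD_1(G,n)$ is the minimal building set of Hanlon's generalized Dowling arrangement \cite{Hanlon}, whose nested sets were described by Gaiffi and Siconolfi \cite{GS}. Rules for colliding markings go back to \cite{Hassett,AG,BB} for curves, and weighted trees are studied in \cite{GR}.
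\end{remark}

Our strategy differs from the fiber product construction of \cite{BCHLR}. For Theorems~\ref{thm:main} and~\ref{thm:group}, we describe both a wonderful compactification and a family of trees by compatible line bundle quotients, following Rains \cite{Rains} and the ``screens'' of Fulton and MacPherson \cite{FM}. We then isolate a condition on $S$ under which the two descriptions agree, and we show that it can always be met. For Theorem~\ref{thm:curves}, we start from the fact that the conormal bundle of a boundary divisor is the product of the two cotangent lines at a node. This bundle has degree one in the directions that are blown down, which forces the markings on one side of the node to move linearly. We assemble these linear configurations into a single set $S$, and we finish the reflection case by elementary incidence geometry.

\section{Wonderful compactifications}

We collect here the facts that we need from \cite{DCP} and \cite[Section 2]{Rains}. All schemes are of finite type over $\kk$, and $\P(V)$ is the space of lines in an $n$-dimensional vector space $V$.

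\subsection{Building sets}

It is convenient to record a subspace $F^\perp\subseteq V$ by its annihilator $F\subseteq V^*$.

\begin{definition}
A {\bf building set} is a finite set $\cG$ of nonzero subspaces of $V^*$, containing $V^*$, such that for every subspace $K\subseteq V^*$ the sum of the maximal members of $\cG$ contained in $K$ is direct. The {\bf wonderful compactification} $Y=Y_\cG$ is the closure of
\[
Y^\circ:=\P(V)\setminus\bigcup_{F\in\cG}\P(F^\perp)\quad\text{in}\quad\prod_{F\in\cG}\P(V/F^\perp),
\]
and its {\bf boundary} is $Y\setminus Y^\circ$. We call $F\in\cG$ {\bf proper} if $F\neq V^*$.
\end{definition}

Equivalently, $Y$ is the iterated blow-up of $\P(V)$ along the subspaces $\P(F^\perp)$. One-dimensional members of $\cG$ contribute to the boundary but do not affect the variety $Y$.

For a hyperplane arrangement, a {\bf root} is any linear form defining one of the hyperplanes, and a {\bf flat} is a subspace spanned by roots. The arrangement is {\bf essential} if $V^*$ is a flat. Its building sets consist of flats and $V^*$, and they contain all one-dimensional flats. The maximal one contains every nonzero flat. The minimal one consists of $V^*$ and the {\bf irreducible} flats: those nonzero flats with no decomposition into two nonzero direct summands that together contain all of their roots.

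\begin{lemma}\label{lem:building}
Let $\cG$ be a building set.
\begin{enumerate}
\item If $E,F\in\cG$ and $E\cap F\ne0$, then $E+F\in\cG$.
\item Let $T\subseteq V^*$ be finite with $|T|\geq 2$. If $\langle s-s'\rangle\in\cG$ for all distinct $s,s'\in T$, then the span of all these differences is in $\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the maximal members of $\cG$ in $E+F$ containing $E$ and $F$ intersect nontrivially, so they coincide. For (2), add the points of $T$ one at a time. Suppose a new point enlarges the span from $F\in\cG$ to $F'$. Then $F$ has codimension one in $F'$, and $F'$ contains at least two lines of $\cG$ not in $F$. Their sum with $F$ is not direct, so $F'\in\cG$.
\end{proof}

\subsection{The functor of points and the boundary}

A map $B\to\P(V/F^\perp)$ is a surjection $x_F:F\otimes\O_B\to L_F$ onto a line bundle, or equivalently a nowhere-zero section of $(V/F^\perp)\otimes L_F$. A collection $(x_F)_{F\in\cG}$ is {\bf compatible} if, whenever $E\subseteq F$, the restriction of $x_F$ to $E$ factors through a map $L_E\to L_F$.

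A compatible collection $y$ over $\kk$ determines a rooted tree $\cN_y\subseteq\cG$. Its root is $V^*$, and the children of $F$ are the maximal members of $\cG$ contained in $\ker x_F$. For $F\in\cN_y$ with parent $F^+$, we write $t_F$ for the map $L_F\to L_{F^+}$. The following description is stated in \cite[Section 2]{Rains}. We include a proof because we need it scheme-theoretically.

\begin{lemma}\label{lem:functor}
The variety $Y_\cG$ represents the functor of compatible collections. Near a point $y$, the functions $t_F$ for proper $F\in\cN_y$ are part of a system of local coordinates, and their product defines the boundary.
\end{lemma}

\begin{proof}
Compatibility defines a closed subscheme $Z\subseteq\prod\P(V/F^\perp)$. Fix $y\in Z$. Since siblings in $\cN_y$ are linearly independent, each $E\in\cG$ lies in a smallest member $\hat E$ of $\cN_y$, and $x_{\hat E}$ is nonzero on $E$ at $y$. Thus, near $y$, we have $x_E=x_{\hat E}|_E$.

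For $F\in\cN_y$, choose $e_F\in F$ on which $x_F$ is nonzero at $y$, and normalize so that $x_F(e_F)=1$. A neighborhood of $y$ in $Z$ is then open in the scheme of normalized collections $(x_F)_{F\in\cN_y}$ satisfying $x_{F^+}|_F=t_Fx_F$. The children of $F$ and the line $\langle e_F\rangle$ are independent. Hence, working upward from the leaves, this scheme is an affine space with the $t_F$ among its coordinates.

The map $L_E\to L_{V^*}$ is the product of the $t_F$ with $F\supseteq E$, and $Y^\circ$ is the locus where all these maps are isomorphisms. So $Z$ is smooth and $Y^\circ=\{\prod t_F\neq0\}$ is dense in it, which gives $Z=Y_\cG$.
\end{proof}

The components of the boundary are the smooth irreducible divisors $D_F=\{y\mid F\in\cN_y\}$ for proper $F$, with local equations $t_F$. We will use the following standard properties; see \cite[Section 4]{DCP} and \cite[Section 2]{Rains}.
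\begin{itemize}
\item[(W1)] We have $D_F\cong Y_F\times Y^F$, where $Y_F\to\P(V/F^\perp)$ is the wonderful compactification for $\{E\in\cG\mid E\subseteq F\}$ and $Y^F\to\P(F^\perp)$ is birational. On $D_F$, the maps $x_E$ with $E\subseteq F$ factor through $Y_F$, and $x_{V^*}$ factors through $Y^F$. For $E\ne F$, the intersection $D_E\cap D_F$ is the pullback of the corresponding boundary divisor of $Y_F$ if $E\subsetneq F$, and it is pulled back from $Y^F$ otherwise.
\item[(W2)] We have $L_F\cong L_{V^*}\big(-\sum_{F\subseteq F'\neq V^*}D_{F'}\big)$. On $Y_F$, the section of $L_F$ given by a nonzero $f\in F$ vanishes along $D_E$ to order one if $f\in E$, and to order zero otherwise.
\end{itemize}

\section{Trees of projective spaces and their screens}

The goal of this section is to describe families of trees in the same language. Fix a vector space $U$ of dimension $d\ge1$, and write $\Ubar=\P(U\oplus\kk)=U\sqcup\P(U)$. The automorphisms of $\Ubar$ that fix $\P(U)$ pointwise are the {\bf homotheties} $u\mapsto\lambda u+a$.

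\subsection{Stable trees}

Following \cite[Section 2]{CGK}, start with a finite rooted tree. Take a copy $\Ubar_v$ of $\Ubar$ for each vertex $v$, together with distinct points $a_w\in U_v$ indexed by the children $w$ of $v$. Let $X_v$ be the blow-up of $\Ubar_v$ at these points, and let $R_v\subseteq X_v$ be the hyperplane at infinity. Glue $R_w$ to the exceptional divisor over $a_w$, both being canonically $\P(U)$. The result $X$ is a {\bf tree of projective spaces}. The hyperplane at infinity of the root component is the {\bf root divisor} $R=\P(U)$.

An {\bf $I$-pointed tree} has, in addition, smooth points $z_i\in X\setminus R$ indexed by a finite set $I$. Let $I_v$ be the set of markings on $X_v$ or its descendants. Each $i\in I_v$ has a {\bf position} $z_i^v\in U_v$, which is either $z_i$ itself or the point $a_w$ leading to it.

\begin{definition}
Let $\cT$ be a nonempty collection of subsets of $I$ of size at least two, closed under passing to larger subsets. An $I$-pointed tree is {\bf $\cT$-stable} if
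\begin{itemize}
\item for each $T\in\cT$, the markings in $T$ do not all coincide;
\item for each vertex $v$, we have $I_v\in\cT$, and the positions $z_i^v$ are not all equal.
\end{itemize}
If $\cT$ consists of all subsets of size at least two, we omit it and say {\bf stable}. A {\bf family} over $B$ is a flat proper morphism $\pi:\cX\to B$, with a closed embedding $\P(U)\times B\to\cX$ over $B$ and sections $z_i$, whose closed fibers are $\cT$-stable trees. Isomorphisms must respect the embedding and the sections.
\end{definition}

For $d=1$, stable trees are stable genus-zero curves marked by $I\sqcup\{\infty\}$.

For $T\in\cT$, let $v(T)$ be the vertex furthest from the root with $T\subseteq I_v$. The positions of $T$ in $U_{v(T)}$ are not all equal. Taken up to homothety, they form the {\bf screen} of $T$.

\begin{definition}
A {\bf system of screens} over $B$ consists of a line bundle $L_T$ for each $T\in\cT$ and sections $z^T_{ij}$ of $U\otimes L_T$ for $i,j\in T$, with no common zero, such that $z^T_{ij}+z^T_{jk}=z^T_{ik}$. For $T'\subseteq T$ in $\cT$, we require that some map $L_{T'}\to L_T$ take each $z^{T'}_{ij}$ to $z^T_{ij}$.
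\end{definition}

\subsection{Families are determined by their screens}

In the stable case, the space of screens and its bijection with trees on closed points are due to \cite{CGK}, building on \cite{FM}. We need the statement for arbitrary flat families and arbitrary $\cT$.

\begin{proposition}\label{prop:screens}
Taking screens gives a bijection, compatible with base change, between isomorphism classes of families of $\cT$-stable trees over $B$ and of systems of screens over $B$. Families have no nontrivial automorphisms. If $w$ is a child of $v$ in some fiber, then near $X_v\cap X_w$ the family is smooth over the hypersurface $\xi\eta=t_w$ in $B\times\mathbb A^2$, where $t_w$ is the map $L_{I_w}\to L_{I_v}$.
\end{proposition}

\begin{proof}
We work near a closed point $b\in B$.

\emph{Step 1: a local model.} Fix a rooted tree and, for each non-root vertex $w$, elements $a_w\in U\otimes\O_B$ and $t_w\in\O_B$. Assume that $t_w(b)=0$ and that siblings have distinct values $a_w(b)$. Let $[u_v:y_v]$ be coordinates on $\Ubar_v$, and define $\cZ\subseteq B\times\prod_v\Ubar_v$ by
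\begin{equation}\label{eq:model}
(u_v-a_wy_v,\;t_wy_v)\wedge(u_w,\;y_w)=0\quad\text{for each child $w$ of each $v$}.
\end{equation}
Consider a single edge, near the fiber over $b$. Away from $[u_v:y_v]=[a_w:1]$, the equation expresses $[u_w:y_w]$ as a function of $[u_v:y_v]$. Where $y_w\ne0$, it reads $u_v/y_v=a_w+t_wu_w/y_w$. Near the remaining points, we may set $y_v$ and one coordinate of $u_w$ equal to $1$, and it becomes
\[
u_v=a_w+\xi u_w,\qquad \xi y_w=t_w.
\]
The points $a_w(b)$ and the hyperplane at infinity are disjoint in $\Ubar_v$. So at any point of the fiber, at most one edge is of the third kind, and the other edges simply eliminate coordinates. Thus, after shrinking $B$, the scheme $\cZ$ is flat with the stated local equation, and its fiber over $b$ is the tree with attaching points $a_w(b)$. Nearby fibers are obtained by contracting the edges with $t_w\neq0$, for which \eqref{eq:model} is the graph of a homothety.

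\emph{Step 2: from screens to a family.} Given a system of screens, form a tree of subsets of $I$ with root $I$. The children of $I_v$ are those classes of markings coinciding at $b$ in the screen of $I_v$ that belong to $\cT$. After trivializing the line bundles and choosing origins, we obtain positions satisfying
\begin{equation}\label{eq:positions}
z_i^v=a_w+t_wz_i^w\qquad(i\in I_w),
\end{equation}
with $a_w,t_w$ as in Step 1. These positions define sections of $\cZ$, making it a family of $\cT$-stable trees near $b$. For each $T\in\cT$, the map $L_T\to L_{I_{v(T)}}$ is nonzero at $b$. So the positions of $T$ in $U_{v(T)}$ recover the given screen of $T$.

\emph{Step 3: every family is \'etale-locally a model.} Let $X$ be the fiber of $\cX$ over $b$. By Step 1 there are maps $X\to\Ubar_v$; let $M_v$ be the pullback of $\O(1)$. On a component of $X$, write $h$ for the class of the hyperplane at infinity and $e$ for the relevant exceptional divisor. Then $M_v$ has class $h$ on $X_v$, class $h-e$ on the ancestors of $v$, and class $0$ elsewhere. For a child $w$ of $v$, the bundle $N_w=M_v\otimes M_w^{-1}$ therefore has class $e$ on $X_v$, class $-h$ on $X_w$, and class $0$ elsewhere.

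For any line bundle $M$, adding components one at a time, parents first, filters $M(-R)$ by the sheaves $M|_{X_v}(-R_v)$. The classes $-h$ and $-e$ have no cohomology, and when $d\ge2$, neither do $-2h$ and $e-h$. It follows that $\O_X(-R)$ has no cohomology, and that $M_v(-R)$ has a one-dimensional $H^0$ and no higher cohomology. It also follows that $N_w(-R)$ has no cohomology when $d\geq2$. The same holds for $d=1$: the Euler characteristic is zero, and a section of $N_w$ vanishing at $R$ vanishes at $R_v$ and on $X_w$, hence everywhere.

In particular, $H^1(\O_X)=H^2(\O_X)=0$, so the relative Picard space is \'etale over $B$. After an \'etale base change, each $M_v$ extends to $\cX$, and we identify its restriction to the root divisor with $\O(1)$. By cohomology and base change, the tautological section of $U\otimes\O(1)$ lifts to a section $u_v$ of $U\otimes M_v$. Likewise, the sections of $M_v$ vanishing on the root divisor are freely generated by one section $y_v$, and there is a map $\theta_w:M_w\to M_v$ that is the identity on the root divisor. Consequently,
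\[
\theta_wu_w=u_v-a_wy_v,\qquad\theta_wy_w=t_wy_v
\]
for some $a_w$ and $t_w$. Here $t_w(b)=0$, because on $X$ the map $\theta_w$ vanishes on the subtree at $w$ while $y_w$ vanishes off it. The maps $[u_v:y_v]$ thus define a morphism $\cX\to\cZ$ that is an isomorphism on the fiber over $b$. Since both schemes are proper and $\cX$ is flat, it is an isomorphism near $b$.

\emph{Step 4: gluing.} On every nearby fiber, the bundle $M_{v(T)}$ restricts to the bundle $M_{v(T)}$ of that fiber. As the Picard space is unramified, this characterizes it up to a line bundle from $B$. Hence the map $\cX\to\Ubar_{v(T)}\times B$ is intrinsic up to homothety. The positions of $T$ therefore descend to a screen over all of $B$, and these screens form a system by \eqref{eq:positions}. An automorphism of the family induces on each $\Ubar_v$ a homothety fixing two disjoint sections, so it is trivial. Thus, families with the same screens are locally isomorphic in a unique way. These isomorphisms glue, and so do the families of Step 2.
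\end{proof}

\section{The wonderful compactification as a moduli space}

We first formulate a moduli problem that $Y_\cG$ represents whenever $\cG$ has a realization. We then construct realizations, first in general and then from group actions.

\subsection{The moduli problem}

Let $S\subseteq\mathrm{Hom}(V,U)$ be a finite set, and let $\cT$ be a collection of subsets of $S$ as above. For $T\subseteq S$, define $F_T\subseteq V^*$ by
\[
F_T^\perp=\{x\in V\mid s(x)=s'(x)\text{ for all }s,s'\in T\}.
\]
For a subspace $F\subseteq V^*$, divide $S$ into {\bf $F$-classes} of maps that agree on $F^\perp$. An {\bf $F$-block} is an $F$-class that belongs to $\cT$.

\begin{definition}\label{def:realize}
The pair $(S,\cT)$ {\bf realizes} a building set $\cG$ if
\begin{itemize}
\item[(R1)] $\cG=\{F_T\mid T\in\cT\}$;
\item[(R2)] $F_T=F$ for every $F\in\cG$ and every $F$-block $T$.
\end{itemize}
When $\cT$ consists of all subsets of size at least two, we say that $S$ realizes $\cG$.
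\end{definition}

By (R1), every $F\in\cG$ has a block. When $d=1$, the set $S$ is a configuration of points in $V^*$, and $F_T$ is the direction of the affine span of $T$. In that case, $S$ realizes $\cG$ if $\cG$ is the set of these directions and every translate of a member of $\cG$ that contains two points of $S$ is spanned by points of $S$.

\begin{definition}\label{def:Stree}
Suppose $(S,\cT)$ realizes $\cG$. A $\cT$-stable $S$-pointed tree is an {\bf $S$-tree} if, for each $F\in\cG$, there is a vector $x\in V$ such that the screen of every $F$-block $T$ is $(s(x))_{s\in T}$. In a {\bf family of $S$-trees}, we require this locally on $B$. That is, for each $F$ there are $x\in V\otimes\O_B$ and trivializations of the $L_T$ such that $z^T_{ss'}=s(x)-s'(x)$ for every $F$-block $T$.
\end{definition}

\begin{proposition}\label{prop:moduli}
If $(S,\cT)$ realizes $\cG$, then $Y_\cG$ is the fine moduli space of $\cT$-stable $S$-trees. The universal family has smooth total space. The components of its fiber over $y$ correspond to the $F$-blocks with $F\in\cN_y$, so this fiber is singular if and only if $y$ is in the boundary.
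\end{proposition}

\begin{proof}
Take a family of $S$-trees, a member $F\in\cG$, and an $F$-block $T$. By (R2), the map $V/F^\perp\to U^T/U$ given by $x\mapsto(s(x))_{s\in T}$ is injective. So the image of $x$ in $(V/F^\perp)\otimes\O_B$ is nowhere zero and unique up to a unit. It defines a map $x_F:B\to\P(V/F^\perp)$ with $L_F=L_T$, independent of $T$. If $E\subseteq F$, then any $E$-block lies in an $F$-block, and the compatibility of their screens is the compatibility of $x_E$ and $x_F$. Lemma~\ref{lem:functor} now gives a map $B\to Y_\cG$.

Conversely, a compatible collection $(x_F)$ gives a system of screens
\[
L_T=L_{F_T},\qquad z^T_{ss'}=(s-s')(x_{F_T}),
\]
and hence, by Proposition~\ref{prop:screens} and (R2), a family of $S$-trees. To see that the constructions are inverse, we need only check that the screens of the blocks determine all the others. Any $T'\in\cT$ lies in an $F_{T'}$-block $T$. The restriction of the screen of $T$ to $T'$ is nowhere zero, since $V/F_{T'}^\perp\to U^{T'}/U$ is injective. It is therefore the screen of $T'$.

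Now fix $y\in Y_\cG$. The root vertex of the fiber corresponds to $S$, the unique $V^*$-block. Suppose that an $F$-block $T$ with $F\in\cN_y$ is a vertex. A subset $T'\in\cT$ of $T$ has a single position in the screen of $T$ if and only if $F_{T'}\subseteq\ker x_F$. This means that $T'$ lies in an $E$-block for some child $E$ of $F$. By (R2), blocks of different children do not contain one another. So the children of $T$ are the $E$-blocks contained in $T$, for the children $E$ of $F$. Every $E$-block lies in some $F$-block, so the description of the components follows by induction.

Finally, the local equation at the double locus attaching an $E$-block is $\xi\eta=t_E$. Since $t_E$ is a local coordinate on $Y_\cG$, the total space is smooth.
\end{proof}

\subsection{Constructing a realization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:moduli}, it suffices to find a set $S$ realizing a given $\cG$. Let $\mathcal M$ be the set of minimal members of $\cG$, and put
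\[
U=V^{\mathcal M}\oplus\bigoplus_{F\in\cG}V/F^\perp.
\]
Let $b_M:V\to U$ be the inclusion of the summand indexed by $M\in\mathcal M$. Let $p_F:V\to U$ be the projection onto the summand $V/F^\perp$, and set $p_0=0$. Define
\[
S=\bigsqcup_{M\in\mathcal M}S_M,\qquad S_M=\{b_M+p_F\mid F=0\text{ or }M\subseteq F\in\cG\}.
\]

Let $T\subseteq S$ with $|T|\ge2$. If $T$ meets two different sets $S_M$, then one of its differences is injective, so $F_T=V^*$. If $T\subseteq S_M$, then $F_T$ is the sum of those $F$ for which $b_M+p_F\in T$, because the maps $p_F$ have independent images. This sum is in $\cG$ by Lemma~\ref{lem:building}(1). Every $F\in\cG$ arises from a pair $\{b_M,b_M+p_F\}$, so (R1) holds.

For proper $F$, the $F$-blocks are the sets $\{b_M+p_E\in S_M\mid E\subseteq F\}$ with $M\subseteq F$. Each contains $b_M$ and $b_M+p_F$. Together with $F_S=V^*$, this proves (R2).

Conditions (R1) and (R2) depend only on the kernels of the differences $s-s'$. A general linear map $U\to\kk^n$ is injective on the image of every difference, so composing with it gives a realization with $d=n$.

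Lastly, consider an essential hyperplane arrangement with defining forms $f_1,\dots,f_N$. Choose pairwise independent vectors $c_1,\dots,c_N\in\kk^2$, and let $S=\{0,f_1c_1,\dots,f_Nc_N\}$. For $|T|\geq2$, the space $F_T$ is spanned by the $f_i$ that occur in $T$. The only block of a nonzero flat $F$ is $\{0\}\cup\{f_ic_i\mid f_i\in F\}$. Thus, $S$ realizes the maximal building set.
\end{proof}

\begin{remark}
The value $d=n$ cannot be lowered in general. Let $n\ge3$, and let $\cG$ consist of $V^*$ and the lines $\langle x_i\rangle$. If no difference in a realization were injective, then some triple $T$ would have $\dim F_T=2$, contradicting (R1).
\end{remark}

\subsection{Trees with a group action}

Let $G\subseteq\mathrm{GL}(U)$ be finite of order invertible in $\kk$. Let $I=\{0\}\sqcup(G\times[n])$, with $G$ fixing $0$ and acting by left multiplication on the rest. The {\bf support} of $T\subseteq I$ is the set of $i\in[n]$ such that $T$ meets $G\times\{i\}$. Let $\cT_m$ consist of the subsets of size at least two whose support has at least $m$ elements.

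\begin{definition}\label{def:Gtree}
An {\bf $m$-stable $(G,n)$-tree} is a $\cT_m$-stable $I$-pointed tree with an action of $G$ such that
\begin{itemize}
\item $G$ acts on the root divisor $\P(U)$ through the given representation;
\item $gz_i=z_{gi}$ for all $g\in G$ and $i\in I$;
\item if $g$ preserves a component $X_v$, then the affine map it induces on $U_v$ has linear part $g$.
\end{itemize}
A {\bf family} is a family of $\cT_m$-stable trees with an action of $G$ over $B$ that satisfies the first two conditions, and satisfies the third on closed fibers.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Here we take $V=U^n$, and we identify $I$ with the set $S$ consisting of the zero map and the maps $u\mapsto gu_i$. The subspaces $F_T^\perp$ for $T\in\cT_m$ are exactly the subspaces \eqref{eq:dowling}, with $J$ the support of $T$.

Note that $F_{gT}=F_T$. If the supports of $T$ and $T'$ meet, then $T$ meets some $gT'$, and $F_T+F_{T'}=F_{T\cup gT'}$. Sets with pairwise disjoint supports give independent subspaces. Hence $\cD_m(G,n)$ is a building set, and (R1) holds.

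Let $F=F_T$, where we may enlarge $T$ to an $F$-class. The coordinates outside the support of $T$ are unconstrained on $F^\perp$. So any $F$-class with at least two elements contains some $(g,i)$ with $i$ in the support of $T$. Since $G$ permutes the $F$-classes, the $F$-blocks are precisely the translates of $T$. This gives (R2).

It remains to identify families of $S$-trees with families of $(G,n)$-trees. By Proposition~\ref{prop:screens}, an automorphism acting as $g$ on the root divisor and on the markings is unique if it exists. It exists if and only if there are isomorphisms $\gamma_g:L_T\to L_{gT}$ with
\[
z^{gT}_{gi,gj}=(g\otimes\gamma_g)(z^T_{ij}).
\]
The third condition of Definition~\ref{def:Gtree} says that $\gamma_g=1$ at closed points whenever $gT=T$. A family of $S$-trees has $L_T=L_{F_T}=L_{gT}$, and we may take $\gamma_g=1$. It is therefore a family of $(G,n)$-trees in a unique way.

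Conversely, take a family of $(G,n)$-trees and an $F$-block $T$ with stabilizer $K\subseteq G$. For $g\in K$, the unit $\gamma_g$ is a $|G|$th root of unity that equals $1$ at closed points. Since $|G|$ is invertible, $\gamma_g=1$. Trivialize $L_T$, and choose as the origin of the screen the marking $0$ if $0\in T$, and the average of a $K$-orbit otherwise. The positions then satisfy $z_{gi}=gz_i$ for $g\in K$.

Distinct translates of $T$ are disjoint, so $T$ meets each $G\times\{i\}$ in at most one $K$-orbit. For $i$ in the support of $T$, choose $(g_i,i)\in T$ and put $u_i=g_i^{-1}z_{(g_i,i)}$. Put $u_i=0$ otherwise. The screen of $T$ is then $(s(u))_{s\in T}$. Applying $\gamma_g$ shows that the same $u$ works for every translate $gT$. Thus we have a family of $S$-trees, and Proposition~\ref{prop:moduli} proves the first assertion.

For (1), take $x^+=R$, $x^-=z_0$, and $\sigma=\zeta$. Our third condition says that $\sigma$ acts by $\zeta$ on each component of the chain from $x^+$ to $x^-$, in which case $\mu_r$ permutes the other components freely. This is the definition of a heavy $(r,n)$-curve in \cite[Section 5]{BCHLR}. Moreover, $\cD_1(\mu_r,n)$ is the minimal building set of $\cA^r_n$ \cite[Section 3]{BCHLR}.

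For (2), the irreducible flats of $G(r,r,n)$ come in two kinds \cite[Section 6.4]{OT}. The first equates the $\zeta^{k_i}x_i$ for $i\in J$, with $|J|\ge2$. The second sets $x_i=0$ for $i\in J$, with $|J|\ge2$ if $r\ge3$ and $|J|\ge3$ if $r=2$. For $r\ge3$, these form $\cD_2(\mu_r,n)$. For $r=2$, they form $\cD_3(\mu_2,n)$ together with one-dimensional flats, which do not affect the variety.

For (3), Steinberg's theorem \cite[Chapter 6]{OT} implies that the fixed spaces of subgroups of $W$ are exactly the intersections of reflecting hyperplanes. So $\cD_1(W,1)$ is the maximal building set.
\end{proof}

\section{Families of curves over a wonderful compactification}

In this section we prove Theorem~\ref{thm:curves}(1). One direction is Proposition~\ref{prop:moduli} with $d=1$. For the other, assume that $n\ge4$ and $\cG\ne\{V^*\}$, and fix a wonderful family over $Y=Y_\cG$ with set of markings $I$.

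\begin{remark}
Over $\C$, smoothness of the total space is automatic for moduli problems defined by automorphisms. Indeed, consider a component of the fixed locus of a group of permutations on $\Mbar_{0,I}$ that contains a smooth curve. The action can be locally linearized with the smoothing parameters of the nodes among the coordinates. These parameters then restrict to nonzero linear functions on the component.
\end{remark}

\subsection{The curves over a boundary divisor}

Each node of a fiber divides $I$ into two parts, which we call a {\bf split}. Since the total space is smooth, the smoothing parameter of a node has nonzero differential on $Y$. It vanishes only on the boundary, so it is a local equation of a single divisor $D_F$. As $D_F$ is irreducible, the split then occurs over all of $D_F$. Let $\Sigma_F\neq\emptyset$ be the set of splits of the general curve over $D_F$. We have shown that
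\begin{equation}\label{eq:splits}
\text{the splits of the fiber over $y$ form the \emph{disjoint} union }\bigsqcup_{F:\,y\in D_F}\Sigma_F.
\end{equation}

Let $\Gamma_F$ be the dual tree of the general curve over $D_F$. Cutting along the nodes in $\Sigma_F$ gives, for each vertex $v$ of $\Gamma_F$, a family $C_v$ of stable curves over $D_F$. For an edge with branches $a$ and $b$, the usual formula for the normal bundle of a boundary divisor of $\Mbar_{0,I}$ gives
\begin{equation}\label{eq:psi}
\psi_a\otimes\psi_b\cong\O(-D_F)|_{D_F},
\end{equation}
where $\psi_a,\psi_b$ are the cotangent line bundles. We will also use Kapranov's description of these bundles \cite{Kapranov}. If $a$ is placed at infinity, then $\psi_a$ is the line bundle of the screen of all the other special points. In particular, it is globally generated by their differences.

\begin{lemma}\label{lem:positive}
Let $Z\subseteq D_F$ be a closed subvariety on which $L_F$ is trivial, and which meets no $D_{F'}$ with $F\subsetneq F'$. Then $Z$ has finite image in $\P(V)$. In particular, every maximal proper member of $\cG$ has dimension $n-1$.
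\end{lemma}

\begin{proof}
By (W2) and \eqref{eq:psi}, the bundle $L_{V^*}^{-1}|_Z$ is globally generated, which proves the first statement. If $F$ is a maximal proper member, then taking $Z=\{y\}\times Y^F$ shows that $\P(F^\perp)$ is a point.
\end{proof}

\begin{lemma}\label{lem:moving}
Let $F$ be proper with $\dim F\ge2$. Every edge of $\Gamma_F$ joins one vertex of each of the following two mutually exclusive types.
\begin{itemize}
\item A {\bf fixed} vertex: $C_v$ is pulled back from $Y^F$.
\item A {\bf moving} vertex: $C_v$ is pulled back from $Y_F$. Over $Y_F^\circ$, it is $\P^1$ with the branch of the given edge at infinity and the other special points at linear forms $z_i\in F$. The differences $z_i-z_j$ together span $F$, and each of them spans a member of $\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in Y^F$ lie outside the divisors coming from the $D_E$ with $E\not\subseteq F$. On $Y_F\times\{x\}$, equation \eqref{eq:psi} and (W2) give $\psi_a\otimes\psi_b\cong L_F$. Both factors are globally generated, so both have degree zero on every curve contracted by $Y_F\to\P(V/F^\perp)$. The morphisms that they define therefore factor through this projective space. Hence one factor, say $\psi_b$, is trivial, and $\psi_a\cong L_F$. Which factor is trivial does not depend on $x$, since degrees are locally constant.

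On the side of $b$, the differences of the special points are constant along $Y_F\times\{x\}$. They are nonzero because $C_v$ is smooth over $Y_F^\circ\times\{x\}$. So $C_v$ is constant along $Y_F\times\{x\}$ for general $x$, hence for all $x$, and the vertex is fixed.

On the side of $a$, the differences lie in $H^0(Y_F,L_F)=F$. They have no common zero, so they span $F$. None of them vanishes anywhere on $Y_F^\circ$, so each spans a member of $\cG$. A noncollinear configuration is determined up to homothety by the directions of all its differences, and there are only finitely many choices for these. Since $Y^F$ is irreducible, the configuration is independent of $x$, and the vertex is moving.

Finally, a moving vertex varies along $Y_F$ because $\dim F\ge2$, so it is not fixed.
\end{proof}

\begin{lemma}\label{lem:clusters}
For proper $F$ with $\dim F\ge2$, the tree $\Gamma_F$ is a star with fixed center and moving leaves. Call the set of markings on a moving leaf an {\bf $F$-cluster}. One can also define clusters for the one-dimensional members of $\cG$, in such a way that the following hold for all proper $E$ and $F$.
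\begin{enumerate}
\item The $E$-clusters are disjoint, and $T\mapsto\{T,I\setminus T\}$ is a bijection from them to $\Sigma_E$.
\item If $E\subsetneq F$, then the $E$-clusters are the classes with at least two elements into which the relation $z_i-z_j\in E$ divides the $F$-clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\dim F\ge3$, and suppose that a moving vertex has two edges, with branches $a$ and $b$. Placing $a$ at $\infty$ and $b$ at $0$ puts the other special points at forms $z_i$ spanning $F$. Reversing the roles puts them at forms $z_i'\in F$. The two coordinates differ by an inversion, so the quadratic form $z_iz_i'$ is independent of $i$. It has at most two linear factors up to scalar, contradicting $\dim F\ge3$. Thus, $\Gamma_F$ is a star as claimed.

Next, let $F$ be any member for which $\Gamma_F$ is such a star, and let $E\subsetneq F$. At a general point of $D_E\cap D_F$, the center remains smooth. By (W2), each leaf acquires exactly one new component for each class modulo $E$ with at least two elements. By \eqref{eq:splits}, these classes therefore give the splits in $\Sigma_E$. Only one side of such a split can lie in an $F$-cluster, since the center has at least three special points.

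Suppose in addition that $\dim E\ge2$. If one of these classes were collinear with direction $H$, then its split would belong to both $\Sigma_H$ and $\Sigma_E$. As $D_H\cap D_E\neq\emptyset$, this contradicts \eqref{eq:splits}. So each class contains three noncollinear points. Over $D_E\cap D_F$, the corresponding leaf of $\Gamma_E$ has the cross-ratio $(z_i-z_j)/(z_i-z_k)$, which varies along $Y_E$. Hence this leaf is moving, $\Gamma_E$ is a star of the required kind, and (2) holds for the pair $E\subsetneq F$. By Lemma~\ref{lem:positive}, every proper member lies in one of dimension $n-1\ge3$. This settles all members of dimension at least two.

Finally, let $\dim H=1$. Each proper $F\supsetneq H$ defines $H$-clusters by rule (2), and we must show that they do not depend on $F$. By what we have proved, $F$ and $F'$ give the same clusters if $F\subseteq F'$. Each such $F$ contains a two-dimensional member containing $H$. Indeed, take two points of an $F$-cluster whose difference lies in $H$, add a third point off their line, and apply Lemma~\ref{lem:building}(2). Two distinct two-dimensional members containing $H$ have a three-dimensional sum. This sum is in $\cG$ by Lemma~\ref{lem:building}(1), and it is proper because $n\ge4$. Thus, all choices of $F$ give the same $H$-clusters.
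\end{proof}

\begin{lemma}\label{lem:unique}
Two distinct markings lie in a common $H$-cluster for at most one one-dimensional $H\in\cG$.
\end{lemma}

\begin{proof}
Suppose that $i$ and $j$ lie in an $H$-cluster $T$ and in an $H'$-cluster $T'$, with $H\ne H'$. No proper $F$ contains both $H$ and $H'$, since Lemma~\ref{lem:clusters}(2) would give $z_i-z_j\in H\cap H'=0$. Thus $H$ and $H'$ are the only members of $\cG$ in $H+H'$. It follows that $Z=D_H\cap D_{H'}$ maps onto $\P((H+H')^\perp)$, which has dimension $n-3\ge1$.

The splits of $T$ and $T'$ occur on a common curve, and $T\cap T'\ne\emptyset$. So either one of $T,T'$ contains the other, or $T\cup T'=I$. After possibly exchanging $H$ and $H'$, one side of the split $\sigma$ of $T'$ is contained in $T$.

We claim that $Z$ meets no $D_F$ with $F\supsetneq H$. Suppose that $(y,x)\in Z\cap D_F$, where $y\in Y_F$ and $x\in Y^F$. Since $T$ is properly contained in an $F$-cluster, $\sigma$ comes from a node of the curve $C_v$ of a moving leaf. That curve depends only on $y$, so $\sigma$ also occurs over $(y,x')$ for general $x'$. Hence $\sigma\in\Sigma_E$ for some $E\subseteq F$ with $(y,x')\in D_E$, and then $(y,x)\in D_E$ by (W1). Now \eqref{eq:splits} forces $E=H'$, whereas $H'\not\subseteq F$. This proves the claim.

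Since $L_H$ is trivial, Lemma~\ref{lem:positive} shows that $Z$ has finite image in $\P(V)$, a contradiction.
\end{proof}

\subsection{Assembling the linear forms}

With these lemmas in hand, we can recover the whole family from its cross-ratios.

\begin{proof}[Proof of Theorem~\ref{thm:curves}(1)]
If $i$ and $j$ share an $H$-cluster with $\dim H=1$, let $f_{ij}$ be a linear form spanning $H$. Otherwise, let $f_{ij}=1$. By Lemma~\ref{lem:unique}, this is well defined up to a nonzero scalar. Write $\doteq$ for equality up to such a scalar.

Let $w_i$ be the positions of the markings on the generic fiber. Their cross-ratios are units on $Y^\circ$. The order of the cross-ratio below along $D_H$ is the number of splits in $\Sigma_H$ separating $ij$ from $kl$, minus the number separating $ik$ from $jl$. Comparing divisors on $\P(V)$ and using Lemma~\ref{lem:clusters}(1), we obtain
\begin{equation}\label{eq:cross}
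\frac{(w_i-w_j)(w_k-w_l)}{(w_i-w_k)(w_j-w_l)}\doteq\frac{f_{ij}f_{kl}}{f_{ik}f_{jl}}.
\end{equation}

Choose three markings $1,2,3$ in one cluster with $z_1,z_2,z_3$ noncollinear, so that $f_{ij}\doteq z_i-z_j$ for these markings. Over the field $\kk(V)$, choose the coordinate in which $w_i=z_i$ for $i=1,2,3$. For any other marking $p$, equation \eqref{eq:cross} gives
\[
\frac{w_p-z_i}{w_p-z_j}\doteq\frac{f_{pi}}{f_{pj}}\qquad(i,j\in\{1,2,3\}).
\]
If $w_p=\infty$, then $f_{p1}\doteq f_{p2}\doteq f_{p3}$. These all equal $1$, because no $H$-cluster contains $1$, $2$, and $3$.

If $w_p\ne\infty$, then $w_p-z_i=\lambda g_i$, where $\lambda\in\kk(V)$ and the polynomials $g_i\doteq f_{pi}$ all have degree $0$ or all have degree $1$. Thus
\[
z_j-z_i=\lambda(g_i-g_j).
\]
The forms $z_2-z_1$ and $z_3-z_1$ are linearly independent. So the $g_i$ have degree $1$, and unique factorization shows that $\lambda$ is constant. Hence $w_p$ is a linear form, and $w_p-z_i\doteq f_{pi}$. One more application of \eqref{eq:cross} shows that $f_{pq}\doteq w_p-w_q$ whenever $w_p$ and $w_q$ are finite, and that $f_{pq}=1$ if one of them is $\infty$.

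Let $S\subseteq V^*$ be the set of finite $w_p$. Each of its differences spans a member of $\cG$, so $F_T\in\cG$ for all $T\subseteq S$ with $|T|\geq 2$, by Lemma~\ref{lem:building}(2). Let $F$ be proper. By Lemma~\ref{lem:clusters}(2), two markings share an $F$-cluster if and only if they share an $H$-cluster for some one-dimensional $H\subseteq F$. This happens if and only if both are finite and $w_p-w_q\in F$. So the $F$-clusters are the $F$-blocks of $S$. There is at least one of them, and the differences in each span $F$ by Lemma~\ref{lem:moving} (trivially, if $\dim F=1$).

Lastly, take $F$ of dimension $n-1$. At least two markings lie outside any given $F$-cluster, and at most one of them is at $\infty$. Therefore $F_S=V^*$, and $S$ realizes $\cG$. The given family agrees generically with the universal $S$-tree, after forgetting $\infty$ if no marking lies there. Since $\Mbar_{0,I}$ is separated, the two families agree.
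\end{proof}

\section{Reflection arrangements}

We now work over $\C$ and apply the criterion of the previous section. We use the Shephard--Todd classification \cite{ST} and the lists of flats of reflection arrangements in \cite[Section 6.4 and Appendix C]{OT}.

\subsection{Saturated configurations}

Let $\cA$ be an arrangement for which $V^*$ is an irreducible flat. Call a finite set $S\subseteq V^*$ with $|S|\geq 2$ {\bf saturated} if all of its nonzero differences are roots, and $F_T=F$ for every irreducible flat $F$ and every $F$-block $T$. In particular, $S$ affinely spans $V^*$. After a translation, an $F$-block is itself saturated for the arrangement defined by the roots in $F$.

By {\bf lines} and {\bf planes} of $S$ we mean those spanned by points of $S$, and a {\bf segment} is a pair of points. A {\bf $k$-fold flat} is a two-dimensional flat containing exactly $k$ root directions; it is irreducible when $k\ge3$. We use two elementary facts.
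\begin{itemize}
\item[(S1)] If a line of a saturated set has direction $\alpha$, then the planes containing it correspond bijectively to the irreducible two-dimensional flats containing $\alpha$.
\item[(S2)] Suppose a noncollinear planar set determines at most four directions. Then it is a triangle (three directions), or it is three collinear points and one more (four directions), or it determines four directions in harmonic position.
\end{itemize}
The first is immediate from the definition. For the second, suppose that there are four points with no three collinear. Their six segments include two parallel pairs, so they form a parallelogram, whose sides and diagonals are harmonic. Otherwise all points but one are collinear, and the claim is clear.

In particular, a line whose direction lies in a $3$-fold flat contains only two points of $S$.

\begin{lemma}\label{lem:none}
There is no saturated set for the arrangements of $G(r,r,n)$ with $r,n\ge3$, of $D_n$ with $n\ge4$, of $H_3$, or of $G_{25}$.
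\end{lemma}

\begin{proof}
Suppose that $S$ is saturated, and let $N=|S|$.

\emph{The groups $G(r,r,n)$, including $D_n=G(2,2,n)$.} After permuting coordinates, some difference lies in the irreducible flat $F=\langle x_1,\dots,x_{n-1}\rangle$. So there is an $F$-block $T$, which has at least $n$ points, and there is some $s\in S\setminus T$. For $t\in T$, the root $t-s$ involves $x_n$ and exactly one other variable. If two points of $T$ gave the same variable $x_i$, then their difference would be a multiple of $x_i$, which is not a root. Hence $|T|\le n-1$, a contradiction.

\emph{The group $H_3$.} There are $15$ root directions. Each lies in two $3$-fold flats, two $5$-fold flats, and no other irreducible two-dimensional flat. Thus, no three points are collinear. The blocks of a $3$-fold flat are triangles, so its three directions occur in equally many segments. The $3$-fold flats and the root directions are the vertices and edges of the dodecahedron modulo $\pm1$, which is a connected graph. So every direction occurs in the same number $\epsilon$ of segments, and $\binom N2=15\epsilon$.

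By (S1), we have $N=a+b$, where $a$ and $b$ are the sizes of the two $5$-fold blocks containing any given segment. Since $3\le a,b\le6$, it follows that $(N,\epsilon)$ is $(6,1)$ or $(10,3)$. The $5\epsilon$ segments parallel to a given $5$-fold flat are partitioned among its blocks. If $N=6$, these blocks are triangles, but $3$ does not divide $5$. If $N=10$, each block has $4$, $5$, or $6$ points, and thus $6$, $10$, or $15$ segments. As the total is $15$, every such block has six points, contradicting $a+b=10$.

\emph{The group $G_{25}$.} This is the Hesse arrangement, with roots $x_i$ and $x_1+\omega^ax_2+\omega^bx_3$ for a primitive cube root of unity $\omega$. It has nine irreducible two-dimensional flats, and each root lies in three of them. Each is $4$-fold, with directions projectively equivalent to $\{1,\omega,\omega^2,\infty\}$, which are not harmonic. So every line of $S$ lies in exactly three planes, each of which is a triangle or consists of three collinear points and one more.

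If no three points are collinear, then $N=5$. The ten triangles lie in distinct, pairwise intersecting planes, which requires ten flats. Otherwise $S=\ell\cup\{p,q,q'\}$, where $\ell$ consists of three collinear points and no two of $p,q,q'$ are coplanar with $\ell$. The three planes through the line $pq$ are then the planes $pqs$ with $s\in\ell$. So $q'$ lies in one of them, say $pqs$. But then the line $ps$ lies in only two planes, a contradiction.
\end{proof}

\begin{lemma}\label{lem:axes}
Let $r\ge2$. After a translation, a saturated set for $\cA^r_3$ lies on the three coordinate axes, with at least $r$ nonzero points on each.
\end{lemma}

\begin{proof}
Every root lies in a coordinate plane, and these flats are irreducible. So we may assume that there is a block $T$ for $\langle x_1,x_2\rangle$, lying in that plane. For $s\in S\setminus T$ and $t\in T$, the root $t-s$ involves $x_3$, so $t$ shares its first or second coordinate with $s$. Thus $T$ lies in the cross formed by the two lines parallel to the axes through the projection of $s$ to $\langle x_1,x_2\rangle$. Two different crosses have collinear intersection, so all such $s$ have the same projection. Taking it as the origin puts $S$ on the axes, and each axis has a nonzero point because $S$ spans.

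The difference of nonzero points on two of the axes lies in $r$ different $3$-fold flats. By (S1), these give $r$ different nonzero points on the third axis.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:curves}(2)]
For $r\ge1$, the set $\{0\}\cup\{\zeta^kx_i\}$ realizes the minimal building set of $\cA^r_n$, by the proof of Theorem~\ref{thm:group}. This gives wonderful families for the symmetric groups and for $G(r,p,n)$ with $p<r$.

Conversely, suppose that there is a wonderful family. By part (1), some $S\subseteq V^*$ realizes the building set, and this building set is minimal by Lemma~\ref{lem:building}(2). Thus $S$ is saturated and every irreducible flat has a block. In particular, the arrangement of every irreducible parabolic subgroup has a saturated set.

Lemma~\ref{lem:none} now excludes $G(r,r,n)$ for $r\ge2$. It also excludes the following groups, by way of the indicated parabolic subgroups:
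\[
E_6,\,E_7,\,E_8,\,G_{33},\,G_{34}\supset D_4,\qquad G_{29}\supset G(4,4,3),\qquad H_4\supset H_3,\qquad G_{32}\supset G_{25}.
\]
The only remaining irreducible groups of rank at least four are $G_{31}$ and $F_4$. In both, every root lies in a $3$-fold flat, so no three points of $S$ are collinear.

The group $G_{31}$ has a parabolic subgroup $G(4,2,3)$, whose arrangement is $\cA^4_3$. Lemma~\ref{lem:axes} then gives four collinear points, a contradiction.

In $F_4$, a flat of type $B_2$ lies in a flat of type $B_3$ and in a flat of type $C_3$. Both have arrangement $\cA^2_3$. The coordinate axes are the short root directions in the first and the long root directions in the second. A block $T$ of the $B_2$ flat is contained in a block of each. By Lemma~\ref{lem:axes} and the absence of collinear triples, $T$ consists of two nonzero points on each of two axes. So exactly two of its six segments are parallel to an axis. Applying this to both flats, exactly two of the six segments have short root directions and exactly two have long root directions, which is impossible.
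\end{proof}

This completes the proof of Theorem~\ref{thm:curves}. We close by showing that its hypothesis on $n$ is needed, using the construction of stable curves by projection from a moving point due to Castravet and Tevelev \cite{CT}.

\begin{example}\label{ex:hesse}
The Hesse arrangement consists of the twelve lines joining the nine flexes $p_1,\dots,p_9$ of a smooth plane cubic. Its minimal wonderful compactification $Y$ is the blow-up of $\P^2$ at the flexes. The boundary consists of the exceptional curves $E_i$ and the strict transforms $D_\ell$ of the lines.

Each $p_i$ gives a section of the rank-two bundle $(V\otimes\O_Y)/\O(-1)$ that vanishes simply along $E_i$, and hence a section of the associated $\P^1$-bundle. If $p_i,p_j,p_k$ are the flexes on $\ell$, then $\det(x,p_i,p_j)$ has divisor $D_\ell+E_i+E_j+E_k$. So the $i$th and $j$th sections meet over the reduced divisor $D_\ell+E_k$.

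Separating the sections produces a family of stable $9$-pointed curves over $Y$. Over $D_\ell$, a new component carries the three flexes on $\ell$. Over $E_k$, four new components carry the four pairs collinear with $p_k$. Where two boundary curves meet, these subsets are distinct, and any two are nested or disjoint. So the smoothing parameter of each node is a local equation of a single boundary curve, and the family is wonderful. By Lemma~\ref{lem:none}, however, no set of linear forms realizes the building set. Both parts of Theorem~\ref{thm:curves} therefore fail for $n=3$.
\end{example}

\begin{thebibliography}{BCHLR}

\bibitem[AG]{AG} V.~Alexeev and G.~M.~Guy, \emph{Moduli of weighted stable maps and their gravitational descendants}, J. Inst. Math. Jussieu \textbf{7} (2008).

\bibitem[BB]{BB} V.~Blankers and S.~Bozlee, \emph{On compactifications of $\mathcal M_{g,n}$ with colliding markings}, arXiv:2208.09745.

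\bibitem[BCHLR]{BCHLR} V.~Blankers, E.~Clader, I.~Halacheva, H.~Liu, and D.~Ross, \emph{Moduli theory of the $r$-braid arrangement}, arXiv:2506.18205.

\bibitem[CT]{CT} A.-M.~Castravet and J.~Tevelev, \emph{Rigid curves on $\overline M_{0,n}$ and arithmetic breaks}, Contemp. Math. \textbf{564} (2012).

\bibitem[CGK]{CGK} L.~Chen, A.~Gibney, and D.~Krashen, \emph{Pointed trees of projective spaces}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[CDLR]{CDLR} E.~Clader, C.~Damiolini, S.~Li, and R.~Ramadas, \emph{Wonderful compactifications and rational curves with cyclic action}, Forum Math. Sigma \textbf{11} (2023), e29.

\bibitem[DCP]{DCP} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. \textbf{1} (1995), 459--494.

\bibitem[DRZ]{DRZ} P.~Devkota, A.-A.~Robotis, and A.~Zahariuc, \emph{Multiscale differentials and wonderful models}, arXiv:2504.11534.

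\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. \textbf{139} (1994).

\bibitem[GS]{GS} G.~Gaiffi and V.~Siconolfi, \emph{Wonderful models for generalized Dowling arrangements}, arXiv:1811.01058.

\bibitem[GR]{GR} P.~Gallardo and E.~Routis, \emph{Wonderful compactifications of the moduli space of points in affine and projective space}, arXiv:1604.04194.

\bibitem[Han]{Hanlon} P.~Hanlon, \emph{The generalized Dowling lattices}, Trans. Amer. Math. Soc. \textbf{325} (1991).

\bibitem[Has]{Hassett} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003).

\bibitem[Kap]{Kapranov} M.~Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$}, J. Algebraic Geom. \textbf{2} (1993).

\bibitem[KL]{KL} A.~Khoroshkin and D.~Lyskov, \emph{Hilbert series for contractads and modular compactifications}, arXiv:2406.05909.

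\bibitem[OT]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[Put]{Puttick} A.~R.~Puttick, \emph{Compactification of the finite Drinfeld period domain as a moduli space of ferns}, arXiv:2004.14742.

\bibitem[Rai]{Rains} E.~M.~Rains, \emph{The homology of real subspace arrangements}, J. Topol. \textbf{3} (2010).

\bibitem[ST]{ST} G.~C.~Shephard and J.~A.~Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954).

\end{thebibliography}

\end{document}
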